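# A short proof of the existence of Markovian equilibria in mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lacker's existence theorem for Markovian equilibria of mean field games, under his original hypotheses. The actions and coefficients may be unbounded, and the volatility may be controlled and degenerate. By Lindelöf's theorem, countably many fixed controls determine the optimal value against every population law. Letting the population mix the first $n$ of them gives an explicit continuous map, to which Schauder's theorem applies. A limit of the fixed points yields the equilibrium. The proof needs no set-valued fixed point theory, martingale measures or truncation. We also prove the case of the mimicking theorem that we use, so only textbook results are quoted.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$. Let $\mathcal C=C([0,T];\mathbb R^d)$ and $\|x\|_t=\sup_{s\le t}|x_s|$. Let $\mathcal P_p(E)$ be the space of probability measures on $E$ with finite $p$-th moment, with the $p$-Wasserstein metric. We write $\mu_t$ for the time-$t$ marginal of a law $\mu$ on $\mathcal C$, and $|\nu|_p=(\int|z|^p\,\nu(dz))^{1/p}$.

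The data are a nonempty closed subset $A$ of a Euclidean space, exponents $p'>p\ge 1\vee p_\sigma$ with $p_\sigma\in[0,2]$, an initial law $\lambda\in\mathcal P_{p'}(\mathbb R^d)$, and functions
$$
(b,\sigma,f):[0,T]\times\mathbb R^d\times\mathcal P_p(\mathbb R^d)\times A\to\mathbb R^d\times\mathbb R^{d\times m}\times\mathbb R,\qquad g:\mathbb R^d\times\mathcal P_p(\mathbb R^d)\to\mathbb R .
$$
Put $\theta=(b,\sigma\sigma^\top)$. The hypotheses, with constants $c_1,c_2,c_3>0$, are the following.

**(A1)** The functions $b,\sigma,f,g$ are Borel in $t$ and continuous in $(x,\nu,a)$.

**(A2)** The functions $b$ and $\sigma$ are $c_1$-Lipschitz in $x$, and
$$
|b|\le c_1(1+|x|+|\nu|_p+|a|),\qquad |\sigma\sigma^\top|\le c_1(1+|x|^{p_\sigma}+|\nu|_p^{p_\sigma}+|a|^{p_\sigma}).
$$

**(A3)** We have $|g|\le c_2(1+|x|^p+|\nu|_p^p)$ and
$$
-c_2(1+|x|^p+|\nu|_p^p+|a|^{p'})\le f\le c_2(1+|x|^p+|\nu|_p^p)-c_3|a|^{p'} .
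$$

**(Convex)** Each set $Q(t,x,\nu)=\{(\theta(t,x,\nu,a),z):a\in A,\ z\le f(t,x,\nu,a)\}$ is convex.

Against a population law $\mu\in\mathcal P_p(\mathcal C)$, a player using an $A$-valued process $\alpha$ has state equation
$$
dX_t=b(t,X_t,\mu_t,\alpha_t)\,dt+\sigma(t,X_t,\mu_t,\alpha_t)\,dW_t, \tag{1}
$$
where $W$ is an $m$-dimensional Brownian motion. The player's *reward* is $\mathbb E\,\Gamma$, where
$$
\Gamma=\int_0^Tf(t,X_t,\mu_t,\alpha_t)\,dt+g(X_T,\mu_T).
$$

**Theorem 1** (Lacker [14, Theorem 2.1]). *Assume (A1)–(A3) and (Convex). There are $\mu\in\mathcal P_p(\mathcal C)$ and a Borel map $\hat\alpha:[0,T]\times\mathbb R^d\to A$ with the following properties.*

1. *On some filtered probability space, (1) has a solution $X$ with $\alpha_t=\hat\alpha(t,X_t)$, $X_0\sim\lambda$ and $X\sim\mu$.*
2. *Its reward is at least that of every adapted solution $(X',\alpha')$ of (1) with $X'_0\sim\lambda$, on any filtered probability space.*

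As usual, adapted controls are jointly measurable. After augmenting the filtration and modifying on a $dt\otimes d\mathbb P$-null set, we may take them to be progressive.

### 1.2 Earlier work

Lacker's proof has four stages.

1. The game is relaxed, and relaxed dynamics are represented with the martingale measures of El Karoui and Méléard [8].
2. For bounded coefficients and compact $A$, the set of admissible laws is shown to be upper and lower hemicontinuous in $\mu$. The theorems of Berge and Kakutani–Fan–Glicksberg then give a relaxed equilibrium.
3. General data are truncated. Removing the truncation requires compactness in a Wasserstein space of laws of relaxed controls, estimates of the truncation error, and approximation of every competitor by competitors in the truncated games.
4. A selection argument of Filippov type [9] makes the control strict. The mimicking theorem of Brunick and Shreve [2], which extends Gyöngy's [10], makes it Markovian.

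To my knowledge this is still the simplest proof in full generality. Dumitrescu, Leutscher and Tankov [7] recover Markovian equilibria by linear programming, for a one-dimensional state and compact $A$. Horst and Sato [11] treat unbounded controls by backward SDEs, under different hypotheses. Recent work continues to use Lacker's scheme. Djete and Touzi [5] apply the Berge–Kakutani argument with compact $A$. Campi, Di Persio and Zorzi [3] obtain a refinement of relaxed equilibrium under (A1)–(A3), using the lemmas of [14] and truncation.

### 1.3 What is new

The contribution is the proof. It replaces stages 1–3 by a direct construction, Proposition 5, which rests on two observations.

* For a *fixed* control on its own probability space, the state law and the reward are continuous in $\mu$. The optimal value is thus a supremum of continuous functions on a separable metric space, and countably many of them suffice.
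* A finite mixture of ordinary controls is an ordinary control, even if they live on different probability spaces.

Every approximate equilibrium is therefore an ordinary control for the *original* data. No optimal control problem is solved along the way, no competitor is truncated, and no topology on controls is needed. A randomized action appears only as the weak limit of a sequence of $A$-valued random variables.

We keep stage 4, but prove the required mimicking result in Section 5 instead of quoting it. A reader who accepts [2, Corollary 3.7], as [14] does, can skip that section.

The proof in [14] treats competitors with $\mathbb E\int_0^T|\alpha'_t|^pdt<\infty$. For that class our proof ends with Section 5. Section 6.1 covers all remaining competitors, and Section 6.2 recovers Lacker's relaxed existence theorem without (Convex). We do not treat his separate result for uniformly elliptic volatility [14, Theorem 6.2].

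Several ideas are borrowed. Replacing best responses by a continuous map goes back to Nash [16], and approximation by finite games is classical (see [4]). Mean field games restricted to finitely many policies are used algorithmically in [15]. The SDE estimates, the bound obtained by comparison with one fixed control, and the final conditioning step follow [14]. Lemma 3 is a special case of results of Jacod and Mémin [12]. Section 5 condenses the concatenation and random sampling ideas of [2].

## 2. Preliminaries

A continuous adapted process $X$ *has characteristics* $\beta=(\beta^1,\beta^2)$ if $X-X_0-\int_0^\cdot\beta^1_udu$ is a local martingale with covariation matrix $\int_0^\cdot\beta^2_udu$. Here $\beta$ is progressive and $\beta^2$ is positive semidefinite. For $\phi\in C_c^\infty(\mathbb R^d)$ write $\partial\phi=(\nabla\phi,\tfrac12\nabla^2\phi)$.

Besides classical theorems cited by name, we use these standard facts.

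**(F1)** Suppose $\mathbb E\int_0^T|\beta_u|du<\infty$. Then $X$ has characteristics $\beta$ if and only if every process $\phi(X_t)-\int_0^t\beta_u\cdot\partial\phi(X_u)du$ is a martingale. This implies
$$
\mathbb E\Big[H(X)\Big(\phi(X_t)-\phi(X_s)-\int_s^t\beta_u\cdot\partial\phi(X_u)\,du\Big)\Big]=0 \tag{2}
$$
for all $s<t$, all $\phi$, and all continuous $H:\mathcal C\to[-1,1]$ depending only on the path up to time $s$. In the filtration generated by $X$, condition (2) is also sufficient [18, §VII.2].

**(F2)** If $X$ has characteristics $(\beta^1,\Sigma\Sigma^\top)$, with $\Sigma$ a progressive $d\times m$ matrix process, then $dX=\beta^1dt+\Sigma\,dW$ for an $m$-dimensional Brownian motion on an extension of the space [13, Theorem 18.12].

**(F3)** An SDE with progressive coefficients that are uniformly Lipschitz in $x$ has a unique solution from any initial value, provided $\int_0^T(|b(t,0)|+|\sigma(t,0)|^2)dt<\infty$ a.s. [17, Theorem 3.1.1].

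**(F4)** (Schauder–Tychonoff.) A continuous self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point [1, Corollary 17.56].

**(F5)** An integrable random vector with values in a convex Borel subset of $\mathbb R^k$ has its mean in that set [6, Theorem 10.2.6].

**(F6)** (Measurable selection.) Let $E$ be a probability space and $F$ a Polish space. If a product-measurable set $G\subset E\times F$ has almost all sections nonempty, then some measurable $s:E\to F$ satisfies $(e,s(e))\in G$ almost surely [1, Chapter 18].

**Lemma 2.** *Let $r>1$. A family of processes with a common initial law, whose characteristics satisfy $\sup\mathbb E\int_0^T|\beta_t|^rdt<\infty$, is tight in $\mathcal C$.*

*Proof.* The process $\int_0^\cdot\beta_udu$ is $(1-1/r)$-Hölder with constant $\|\beta\|_{L^r(0,T)}$, so these integrals form a tight family. By the Dambis–Dubins–Schwarz theorem, each coordinate has the form
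$$
X^i_t=X^i_0+\int_0^t(\beta^1_u)_i\,du+B^i\Big(\int_0^t(\beta^2_u)_{ii}\,du\Big)
$$
with $B^i$ a Brownian motion. So $X^i$ is a fixed continuous function of random elements that range over tight families. ∎

**Lemma 3.** *Let $(U_n,Z_n)\to(U,Z)$ in law in a product of Polish spaces, where all $U_n$ have the same law. Let $\psi(u,z)$ be real-valued, Borel in $u$ and continuous in $z$. Then $\psi(U_n,Z_n)\to\psi(U,Z)$ in law.*

*Proof.* Given $\varepsilon>0$, choose a compact set $F_0$ with $\mathbb P(Z_n\notin F_0)\le\varepsilon$ for all $n$. The map $u\mapsto\psi(u,\cdot)$ is Borel into the separable space $C(F_0)$. By Lusin's theorem it is continuous on a compact set $E_0$ with $\mathbb P(U_n\notin E_0)\le\varepsilon$. Thus $\psi$ is continuous on $E_0\times F_0$. For closed $D\subset\mathbb R$, the set $\psi^{-1}(D)\cap(E_0\times F_0)$ is closed, so
$$
\limsup_n\mathbb P(\psi(U_n,Z_n)\in D)\le\mathbb P(\psi(U,Z)\in D)+2\varepsilon .
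$$
The portmanteau theorem finishes the proof. ∎

A *control* $\alpha$ consists of a filtered probability space, a Brownian motion, an $\mathcal F_0$-measurable initial value with law $\lambda$, and a progressive $A$-valued process with
$$
I(\alpha):=\mathbb E\int_0^T|\alpha_t|^{p'}dt<\infty .
$$
With $\rho=1+|x|+|\nu|_p+|a|$, hypothesis (A2) gives
$$
|b|\le C\rho,\qquad|\sigma|^2\le C\rho^{\,p\wedge2},\qquad|\theta|\le C\rho^{\,p}. \tag{3}
$$
By (F3), equation (1) has a unique solution for each control $\alpha$ and each $\mu\in\mathcal P_p(\mathcal C)$. Let $\Psi(\alpha,\mu)$ be its law and $J(\alpha,\mu)$ its reward, and put $V(\mu)=\sup_\alpha J(\alpha,\mu)$.

**Lemma 4.** *(a) Let $q\ge p$. For any solution of (1), with any initial value and any progressive $\alpha$, and for any stopping time $S\le T$,*
$$
\mathbb E\|X\|_{t\wedge S}^q\le C_q\Big(1+\mathbb E|X_0|^q+\mathbb E\|\alpha\|_{L^p(0,S)}^q+\int_0^t|\mu_s|_p^q\,ds\Big). \tag{4}
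$$
*The constant depends only on $q$ and the data.*

*(b) For each control $\alpha$, the maps $\Psi(\alpha,\cdot):\mathcal P_p(\mathcal C)\to\mathcal P_p(\mathcal C)$ and $J(\alpha,\cdot):\mathcal P_p(\mathcal C)\to\mathbb R$ are continuous.*

*Proof.* (a) Evaluate $b,\sigma,\rho$ along the solution. By (3) and Hölder's inequality, both $\int_0^t|b|\,ds$ and $(\int_0^t|\sigma|^2ds)^{1/2}$ are at most $C(1+\|\rho\|_{L^p(0,t)})$. The Burkholder–Davis–Gundy inequality gives
$$
\mathbb E\|X\|^q_{t\wedge S}\le C\Big(1+\mathbb E|X_0|^q+\mathbb E\|\alpha\|^q_{L^p(0,S)}+\int_0^t\big(|\mu_s|_p^q+\mathbb E\|X\|^q_{s\wedge S}\big)ds\Big).
$$
Stop also when $|X-X_0|$ reaches $k$, apply Gronwall's lemma, and let $k\to\infty$.

(b) Let $\mu^n\to\mu$, with corresponding solutions $X^n$ and $X$. Put $\Delta_nb_s=b(s,X_s,\mu^n_s,\alpha_s)-b(s,X_s,\mu_s,\alpha_s)$, define $\Delta_n\sigma_s$ likewise, and set
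$$
e_n(t)=\Big(\int_0^t|\Delta_nb_s|\,ds\Big)^2+\int_0^t|\Delta_n\sigma_s|^2ds,\qquad S_n=T\wedge\inf\{t:e_n(t)\ge1\}.
$$
By (A1), (3) and dominated convergence, $e_n(T)\to0$ a.s. Hence $\mathbb P(S_n<T)\to0$. The Lipschitz condition, Doob's inequality and Gronwall's lemma give
$$
\mathbb E\|X^n-X\|_{S_n}^2\le C\,\mathbb E[e_n(T)\wedge1]\to0 .
$$
So $\|X^n-X\|_T\to0$ in probability. By (4) with $q=p'$, the variables $\|X^n\|_T^p$ are uniformly integrable. This gives $\mathbb E\|X^n-X\|_T^p\to0$. With (A1) and (A3), it also gives convergence of the rewards. ∎

## 3. Approximate equilibria

Write $M_t(\mu)=\int\|x\|_t^{p'}\mu(dx)$.

**Proposition 5.** *Under (A1)–(A3), there are controls $\gamma^n$ and laws $\mu^n\to\mu$ in $\mathcal P_p(\mathcal C)$ such that*
$$
\Psi(\gamma^n,\mu^n)=\mu^n,\qquad\sup_n\big(I(\gamma^n)+M_T(\mu^n)\big)<\infty,\qquad\liminf_nJ(\gamma^n,\mu^n)\ge V(\mu).
$$

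*Proof.* **Step 1: countably many controls suffice.** By Lemma 4(b), each control $\alpha$ defines an open subset $\{(\mu,z):z<J(\alpha,\mu)\}$ of the separable metric space $\mathcal P_p(\mathcal C)\times\mathbb R$. By Lindelöf's theorem, countably many of these sets have the same union as all of them. So there are controls $\alpha^1,\alpha^2,\dots$ with
$$
V(\mu)=\sup_iJ(\alpha^i,\mu)\quad\text{for every }\mu. \tag{5}
$$

**Step 2: invariant compact sets.** By (4) with $q=p'$ and Jensen's inequality, there is a constant $C_0$ with
$$
M_t(\Psi(\alpha,\mu))\le C_0\Big(1+I(\alpha)+\int_0^tM_s(\mu)\,ds\Big). \tag{6}
$$
For $R\ge I(\alpha^1)$, let
$$
B_R=\{\mu:\ M_t(\mu)\le C_0(1+R)e^{C_0t}\text{ for all }t\}.
$$
This set is nonempty, convex and weakly closed. Since $p'>p$, weak and $p$-Wasserstein convergence agree on it.

Consider the laws $\Psi(\alpha,\mu)$ with $I(\alpha)\le R$ and $\mu\in B_R$. They lie in $B_R$ by (6). They are tight by (3) and Lemma 2 with $r=p'/p$. Their weakly closed convex hull $K_R$ is therefore a compact subset of $B_R$. It increases with $R$, and $\Psi(\alpha,\cdot)$ maps it into itself whenever $I(\alpha)\le R$.

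**Step 3: the fixed point.** Fix $n$. Define probability weights $w_1(\mu),\dots,w_n(\mu)$ proportional to
$$
\Big(J(\alpha^i,\mu)-\max_{j\le n}J(\alpha^j,\mu)+\frac1n\Big)^+ .
$$
These numbers sum to at least $1/n$, so the weights are continuous in $\mu$. With $R=\max_{i\le n}I(\alpha^i)$, the map
$$
\mu\longmapsto\sum_{i\le n}w_i(\mu)\,\Psi(\alpha^i,\mu)
$$
sends $K_R$ continuously into itself. By (F4), applied in the space of finite signed measures with the weak topology, it has a fixed point $\mu^n$.

Let $\gamma^n$ be the control that draws $i$ with probability $w_i(\mu^n)$ at time $0$ and then follows $\alpha^i$. Its probability space is the weighted disjoint union of the spaces of the $\alpha^i$. Its state law and reward are the corresponding weighted averages, so
$$
\Psi(\gamma^n,\mu^n)=\mu^n,\qquad J(\gamma^n,\mu^n)\ge\max_{j\le n}J(\alpha^j,\mu^n)-\frac1n. \tag{7}
$$

**Step 4: a bound independent of $n$.** Let $R_n=I(\gamma^n)\vee I(\alpha^1)$. By (6), (7) and Gronwall's lemma, $\mu^n\in B_{R_n}$. Hence both $\mu^n=\Psi(\gamma^n,\mu^n)$ and $\Psi(\alpha^1,\mu^n)$ lie in $K_{R_n}$, and their $p$-th moments are at most $C(1+R_n)^{p/p'}$. Now (A3) and (7) give
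$$
-C(1+R_n)^{p/p'}\le J(\alpha^1,\mu^n)-1\le J(\gamma^n,\mu^n)\le C(1+R_n)^{p/p'}-c_3I(\gamma^n),
$$
where $C$ depends on $\alpha^1$ but not on $n$. Since $p<p'$, it follows that $R_*=\sup_nR_n$ is finite.

All $\mu^n$ lie in the compact set $K_{R_*}$, so $\mu^n\to\mu$ along a subsequence. Along it, (7) and Lemma 4(b) give $\liminf_nJ(\gamma^n,\mu^n)\ge J(\alpha^j,\mu)$ for every $j$. Apply (5). ∎

## 4. Proof of Theorem 1

We use the following case of the mimicking theorem, proved in Section 5.

**Lemma 6.** *Suppose that under a law $\mu$ on $\mathcal C$, the canonical process $X$ has characteristics $\beta$ in its own filtration, with $\mathbb E\int_0^T|\beta_t|^rdt<\infty$ for some $r>1$. Let $\hat\beta$ be a Borel function with $\hat\beta(t,X_t)=\mathbb E[\beta_t\mid X_t]$ for a.e. $t$. Then some process $Y$ has characteristics $\hat\beta(t,Y_t)$ and satisfies $Y_t\sim\mu_t$ for every $t$.*

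Take $\gamma^n,\mu^n,\mu$ from Proposition 5, and let $X^n\sim\mu^n$ be the corresponding state processes. Let $X$ be the canonical process under $\mu$. Throughout, $\tau$ is an independent time, uniform on $[0,T]$.

**Step 1: the limit.** The triples $(\tau,X^n_{\cdot\wedge\tau},\gamma^n_\tau)$ are tight in $[0,T]\times\mathcal C\times A$, because $\mu^n\to\mu$ and $\mathbb E|\gamma^n_\tau|^{p'}$ is bounded. Pass to a subsequence that converges in law. The first two coordinates of the limit have the law of $(\tau,X_{\cdot\wedge\tau})$.

By disintegration, we can realize the limit as $(\tau,X_{\cdot\wedge\tau},\mathbf a)$, where the conditional law of $\mathbf a$ given $(\tau,X)$ is a Borel kernel $\kappa(\tau,X_{\cdot\wedge\tau};da)$. Define the progressive process
$$
\beta_t=\int_A\theta(t,X_t,\mu_t,a)\,\kappa(t,X_{\cdot\wedge t};da).
$$
Fatou's lemma gives $\mathbb E[\|X\|_T^{p'}+|\mathbf a|^{p'}]<\infty$. By (3), $\mathbb E\int_0^T|\beta_t|^{p'/p}dt<\infty$.

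Apply Lemma 3 with $U_n=\tau$ and $Z_n=(X^n_{\cdot\wedge\tau},\mu^n,\gamma^n_\tau)\in\mathcal C\times\mathcal P_p(\mathcal C)\times A$. First, with $s,t,H,\phi$ as in (2), take
$$
\psi(u;x,\nu,a)=\mathbf 1_{[s,t]}(u)\,H(x)\,\theta(u,x_u,\nu_u,a)\cdot\partial\phi(x_u).
$$
The variables $\psi(U_n,Z_n)$ are bounded in $L^{p'/p}$, so their means converge. Also $H(x_{\cdot\wedge u})=H(x)$ for $u\ge s$. Thus identity (2) for $X^n$ passes to the limit and becomes (2) for $X$ and $\beta$. So $X$ has characteristics $\beta$.

Next take $\psi=f(u,x_u,\nu_u,a)$. By (A3), the positive parts of $\psi(U_n,Z_n)$ are bounded in $L^{p'/p}$, as are the variables $g(X^n_T,\mu^n_T)$. Fatou's lemma for the negative parts and Proposition 5 give
$$
V(\mu)\le T\,\mathbb Ef(\tau,X_\tau,\mu_\tau,\mathbf a)+\mathbb Eg(X_T,\mu_T). \tag{8}
$$

**Step 2: the feedback.** The vector $(\theta,f)(\tau,X_\tau,\mu_\tau,\mathbf a)$ is integrable. Let $(\bar\theta,\bar f)(t,x)$ be its conditional mean given $(\tau,X_\tau)=(t,x)$. Under this conditioning the vector takes values in $Q(t,x,\mu_t)$, which is convex and $\sigma$-compact. By (F5) its mean lies in the same set. Then (F6) gives a Borel map $\hat\alpha$ with
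$$
\theta(t,x,\mu_t,\hat\alpha(t,x))=\bar\theta(t,x),\qquad f(t,x,\mu_t,\hat\alpha(t,x))\ge\bar f(t,x) \tag{9}
$$
for $dt\,\mu_t(dx)$-a.e. $(t,x)$. Since $\bar f(\tau,X_\tau)$ is integrable, (9) and the upper bound in (A3) give $\mathbb E|\hat\alpha(\tau,X_\tau)|^{p'}<\infty$.

**Step 3: the state process.** By the tower property, $\mathbb E[\beta_\tau\mid\tau,X_\tau]=\bar\theta(\tau,X_\tau)$. Equivalently, $\mathbb E[\beta_t\mid X_t]=\bar\theta(t,X_t)$ for a.e. $t$. Apply Lemma 6 with $\hat\beta(t,x)=\theta(t,x,\mu_t,\hat\alpha(t,x))$, and then (F2). We obtain a solution $Y$ of (1) with $\alpha_t=\hat\alpha(t,Y_t)$ and $Y_t\sim\mu_t$ for all $t$. In particular, $Y_0\sim\lambda$.

The pairs $(\tau,Y_\tau)$ and $(\tau,X_\tau)$ have the same law. Hence $I(\alpha)<\infty$, and by (8) and (9) the reward of $Y$ is at least $V(\mu)$. By (4), the law $\hat\mu$ of $Y$ belongs to $\mathcal P_p(\mathcal C)$. Equation (1) and the reward depend on $\mu$ only through its time marginals, so we may replace $\mu$ by $\hat\mu$. This proves assertion 1.

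**Step 4: competitors.** A competitor with $I(\alpha')<\infty$ is a control, so its reward is at most $V(\mu)$. A competitor with $I(\alpha')=\infty$ has reward $-\infty$. When $\mathbb E\int_0^T|\alpha'_t|^pdt<\infty$, this follows at once from (A3) and from (4) with $q=p$. Section 6.1 proves it without that condition. This proves assertion 2. ∎

## 5. Proof of Lemma 6

At each time of a fine grid, we resample the path given its current position. This preserves the marginals and discards all other information about the past.

**The grid.** Put $\zeta_t=\beta_t-\hat\beta(t,X_t)$. Set $\zeta_t=0$ for $t\notin(0,T)$ and on a null set of exceptional times, so that $\zeta_t$ is integrable and $\mathbb E[\zeta_t\mid X_t]=0$ for every $t\in[0,T]$.

For $h>0$ and $v\in[0,h)$, let $0=t_0<\dots<t_N=T$ consist of $0$, $T$ and the points of $v+h\mathbb Z$ between them. Write $[u]=t_k$ for $u\in[t_k,t_{k+1})$. If $v$ is uniform on $[0,h)$, then $[u]$ has the law of $(u-v)^+$. So the average over $v$ of $\mathbb E\int_0^T|\zeta_u-\zeta_{[u]}|\,du$ equals
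$$
\frac1h\int_0^h\mathbb E\int_0^T|\zeta_u-\zeta_{u-v}|\,du\,dv .
$$
This tends to $0$ as $h\to0$, by continuity of translations in $L^1$. We can therefore fix $v=v(h)$ so that
$$
\mathbb E\int_0^T|\zeta_u-\zeta_{[u]}|\,du\to0\qquad(h\to0). \tag{10}
$$

**Resampling.** Draw a path $\omega^0$ from $\mu$. Given $\omega^0,\dots,\omega^{k-1}$, draw $\omega^k$ from $\mu(\,\cdot\mid X_{t_k}=\omega^{k-1}_{t_k})$. By induction, each $\omega^k$ has law $\mu$ and agrees with $\omega^{k-1}$ at time $t_k$. It is conditionally independent of its predecessors given $\omega^k_{t_k}$. Define
$$
Y^h_t=\omega^k_t\qquad(t_k\le t\le t_{k+1}).
$$
Then $Y^h$ is continuous and $Y^h_t\sim\mu_t$ for all $t$.

Use the filtration $\mathcal G_t=\sigma(\omega^k_{\cdot\wedge t\wedge t_{k+1}}:k<N,\ t_k\le t)$. Let $t_k\le s<t\le t_{k+1}$. The variable
$$
\phi(\omega^k_t)-\phi(\omega^k_s)-\int_s^t\beta_u(\omega^k)\cdot\partial\phi(\omega^k_u)\,du
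$$
has mean zero given $\omega^k_{\cdot\wedge s}$. By conditional independence it also has mean zero given $(\omega^0,\dots,\omega^{k-1},\omega^k_{\cdot\wedge s})$, and hence given $\mathcal G_s$. By (F1), $Y^h$ has characteristics $\beta_u(\omega^{k(u)})$, where $t_{k(u)}=[u]$.

These characteristics have the same $L^r(dt\otimes d\mathbb P)$ norm as $\beta$. By Lemma 2, $Y^h\to Y$ in law along a sequence $h\to0$, and $Y_t\sim\mu_t$ for all $t$.

**The characteristics of the limit.** Fix $s,t,H,\phi$ as in (2), and put $\eta_u=\zeta_u\cdot\partial\phi(X_u)$. Identity (2) for $Y^h$ reads
$$
\mathbb E\Big[H(Y^h)\Big(\phi(Y^h_t)-\phi(Y^h_s)-\int_s^t\hat\beta(u,Y^h_u)\cdot\partial\phi(Y^h_u)\,du\Big)\Big]=\int_s^t\mathbb E\big[H(Y^h)\,\eta_u(\omega^{k(u)})\big]du. \tag{11}
$$
Suppose $u>s+h$ and $k=k(u)$. Then $H(Y^h)$ is a function of $\omega^0,\dots,\omega^{k-1}$. Since $\mathbb E[\eta_{t_k}\mid X_{t_k}]=0$, the construction of $\omega^k$ gives $\mathbb E[H(Y^h)\,\eta_{t_k}(\omega^k)]=0$. So the right side of (11) is bounded in absolute value by
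$$
\int_s^{(s+h)\wedge T}\mathbb E|\eta_u|\,du+\int_0^T\mathbb E|\eta_u-\eta_{[u]}|\,du .
$$
This tends to $0$ by (10) and dominated convergence, because
$$
|\eta_u-\eta_{[u]}|\le\|\partial\phi\|_\infty|\zeta_u-\zeta_{[u]}|+|\zeta_u|\,|\partial\phi(X_u)-\partial\phi(X_{[u]})| .
$$

For the left side of (11), apply Lemma 3 with $U_h=(\tau,Y^h_\tau)$, whose law does not depend on $h$, with $Z_h=Y^h$, and with
$$
\psi((u,y),x)=\mathbf 1_{[s,t]}(u)\,H(x)\,\hat\beta(u,y)\cdot\partial\phi(y).
$$
The variables $\psi(U_h,Z_h)$ are dominated by $\|\partial\phi\|_\infty|\hat\beta(U_h)|$, which has a fixed integrable law, so they are uniformly integrable. The left side of (11) therefore converges to the same expression with $Y$ in place of $Y^h$. Thus $Y$ satisfies (2) with characteristics $\hat\beta(u,Y_u)$. ∎

## 6. Complements

### 6.1 Competitors without moments

Let $(X,\alpha)$ solve (1) with $X_0\sim\lambda$ and $I(\alpha)=\infty$. We show that $\mathbb E\,\Gamma$ is well defined and equals $-\infty$.

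Put $N=1+|X_0|+\|\alpha\|_{L^p(0,T)}\in[1,\infty]$ and $q=p(1+p')/(p'-p)>p$. For $r\ge1$, apply (4) conditionally on $\{|X_0|\le r\}$, with $S=T\wedge\inf\{t:\|\alpha\|_{L^p(0,t)}>r\}$. This gives
$$
\mathbb E\big[\|X\|_T^q\,;\,N\le r\big]\le Cr^q .
$$
Integrating against $r^{-q-2}dr$ over $[1,\infty)$ shows that $Z=\|X\|_T^qN^{-q-1}$ is integrable. On $\{N<\infty\}$, the choice of $q$ and Young's inequality give
$$
\|X\|_T^p=Z^{p/q}\,(N^{p'})^{1-p/q}\le C_\varepsilon Z+\varepsilon N^{p'} .
$$
For small $\varepsilon$, (A3) now yields
$$
\Gamma\le C\big(1+Z+|X_0|^{p'}\big)-\frac{c_3}2\int_0^T|\alpha_t|^{p'}dt .
$$
This also holds on $\{N=\infty\}$, where $\Gamma=-\infty$. The first term on the right is integrable, which proves the claim. ∎

### 6.2 Equilibria without convexity

Call $(X,\Lambda)$ a *relaxed pair* for $\mu$ if:

* $\Lambda$ is a progressive $\mathcal P(A)$-valued process with $\mathbb E\int_0^T|\Lambda_t|_p^p\,dt<\infty$;
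* $X_0\sim\lambda$, and $X$ has characteristics $\int_A\theta(t,X_t,\mu_t,a)\Lambda_t(da)$.

Its reward is defined by averaging $f$ against $\Lambda_t$.

**Theorem 7** ([14, Theorem 3.6 and Corollary 3.8]). *Under (A1)–(A3) alone, there are $\mu\in\mathcal P_p(\mathcal C)$, a Borel kernel $\hat\kappa$, and a relaxed pair with $X\sim\mu$ and $\Lambda_t=\hat\kappa(t,X_t)$ that maximizes the reward among all relaxed pairs for $\mu$.*

*Proof.* Let $k=d+d^2+2$. Use actions $\tilde a=(\pi_j,a_j)_{j\le k}$, where $\pi$ is a probability vector and $a_j\in A$. Suppressing $(t,x,\nu)$, set
$$
\tilde b=\sum_j\pi_jb(a_j),\qquad\tilde\sigma=\big(\sqrt{\pi_1}\,\sigma(a_1),\dots,\sqrt{\pi_k}\,\sigma(a_k)\big),\qquad\tilde f=\sum_j\pi_jf(a_j).
$$
By Jensen's inequality these data satisfy (A1)–(A3), with $|\tilde a|$ read as $(\sum_j\pi_j|a_j|^{p'})^{1/p'}$. Lemma 4 and Proposition 5 use nothing more, so they apply. Call the resulting value function $\tilde V$.

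In Step 1 of Section 4, replace $\gamma^n_\tau=(\pi_j,a_j)_j$ by a point of $A$ drawn from $\sum_j\pi_j\delta_{a_j}$. In Step 2, omit the selection and let $\hat\kappa(t,x)$ be the conditional law of $\mathbf a$ given $(\tau,X_\tau)=(t,x)$. Lemma 6 with $\hat\beta=\bar\theta$ then gives a relaxed pair $(Y,\hat\kappa(t,Y_t))$ with marginals $\mu_t$ and reward at least $\tilde V(\mu)$.

The proof of (4) applies to every relaxed pair, with $|\Lambda_t|_p$ in place of $|\alpha_t|$. So every relaxed pair has its state law in $\mathcal P_p(\mathcal C)$, and we may replace $\mu$ by the law of $Y$.

Finally, let $(X',\Lambda')$ be a relaxed pair with finite reward. By (F5) and Carathéodory's theorem, the $\Lambda'_t$-average of $(\theta,f)(t,X'_t,\mu_t,\cdot)$ is a convex combination of $k$ of its values, for a.e. $(t,\omega)$. By (F6), applied with the progressive $\sigma$-field, these combinations can be chosen to form a progressive process $\tilde\alpha$. By (A3), $I(\tilde\alpha)<\infty$. By (F2), $X'$ solves the state equation for $\tilde\alpha$, with the same reward. That reward is therefore at most $\tilde V(\mu)$. ∎

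### 6.3 The action space

We used only that closed bounded subsets of $A$ are compact, so $A$ may be any subset of a Banach space with this property. A parenthetical remark in [14, (A.4)] suggests that closed and $\sigma$-compact would suffice, but some further condition is needed. Take $A=\{e_n:n\ge1\}$, an orthonormal sequence in $\ell^2$, with $b=\sigma=g=0$ and $f(e_n)=-1/n$. Then (A1)–(A3) and (Convex) hold, and no control is optimal.
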